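\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The fermionic effective action without a decay bound]
{Convergence of the fermionic effective action\\ without a decay bound}
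\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence theorems for tree expansions of the fermionic effective action
require a determinant bound and an $L^1$ decay bound on the covariance. We show
that the decay bound can be replaced by a bound of operator norm type. As a
function of the constants in the hypotheses, our radius of convergence is optimal
up to a factor $8$. For charge-conserving models with summable covariance we find
the optimal radius exactly. The method also shows that fermionic Gibbs states are
analytic for interaction strengths up to a constant times the temperature,
whatever the quadratic Hamiltonian. The proof is a maximum principle on a ball of
covariances.
\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory for regularized fermionic field theories has a positive
radius of convergence, because anticommutativity collects the Feynman graphs into
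determinants. This fact underlies the rigorous renormalization group for fermions
\cite{GK,Les}. Each step of that method computes a Wilsonian effective action,
which can also be described as the solution of Polchinski's equation \cite{Pol}.
The basic problem is to bound this action uniformly in the number of degrees of
freedom.

Brydges and Kennedy \cite{BK} related Polchinski's equation to tree expansions and
Hamilton--Jacobi majorants. The fermionic version was begun in \cite{BW} and
completed in \cite{KMS}. Norm bounds were proved in \cite{FKT,SW} and extended to
time-ordered covariances in \cite{PS,Sal}. Most recently, Obernolte and Salmhofer
\cite{OS} integrated the equation by binary trees and proved that the resulting
series converges. These theorems all use two properties of the covariance $C$. A
Gram or determinant bound controls the loops, and the decay constant
$|C|=\sup_X\int\dd Y\,|C(X,Y)|$ controls the sum over the positions of the
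vertices.

The decay constant does not see oscillations, and near a Fermi surface it is much
larger than the operator norm of $C$. In two dimensions the loss is repaired by
sectors \cite{FMRT}. In three dimensions, even a single momentum slice required a
multiscale cluster expansion, given by Magnen and Rivasseau \cite{MR}. Recent work
on weakly interacting Gibbs states likewise assumes a summable free Green function
\cite{Chen} or a local free Hamiltonian \cite{HZL}.

In this paper we remove the decay hypothesis. The constant that replaces $|C|$ is,
for translation-invariant models, the supremum of the propagator in momentum
space. We bound the partition function and all correlation functions
(Theorem~\ref{thm:main}) and every order of the effective action
(Theorem~\ref{thm:action}). The last bound is in a weaker norm than that of
\cite{OS}, and we explain why this change cannot be avoided. We then show that the
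radius is optimal up to a factor $8$, and determine the optimal radius exactly for
charge-conserving models with summable covariance (Theorem~\ref{thm:optimal}).
Finally we treat thermal time-ordered covariances, for an arbitrary quadratic
Hamiltonian (Theorem~\ref{thm:gibbs}).

We do not estimate trees. Instead we let the covariance vary over a ball of
matrices, and shrink the ball while the interaction is switched on, so that the
full two-point function never reaches a fixed barrier. This strategy is modelled
on the barrier method of Marcus, Spielman and Srivastava \cite{MSS}. Their
monotonicity argument needs real stable polynomials. Here everything is complex,
and its role is taken by Julia's boundary form of the Schwarz lemma. Zero-free
regions have been derived from contraction properties since the work of Asano
\cite{Asa}; a Lee--Yang theorem of this kind, for a special class of fermionic
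interactions in an external field, is in \cite{RMZT}. For bosons, operator norms
replace decay bounds in the loop vertex expansion \cite{Riv}.

\section{Setup and main results}

\subsection{Grassmann algebra setup}

We mostly use the notation of \cite{OS}. Let $\X$ be a finite set, let
$\int\dd X=\nu\sum_{X\in\X}$ with a weight $\nu>0$ (on a lattice,
$\nu=\epsilon^d$), and put $\vol=\nu\,\#\X$. The interaction is an even polynomial
in Grassmann generators $\psi_X$,
\[
\V(\Psi)=\sum_{m=2,4,\dots}\int\dd^m\underline X\;
v_m(\underline X)\,\psi_{X_1}\cdots\psi_{X_m},
\]
with complex antisymmetric kernels. Its norms are
\[
|v_m|=\sup_{X_1}\int\dd X_2\cdots\dd X_m\,|v_m(\underline X)|,
\qquad
\|\V\|_h=\sum_m|v_m|\,h^m .
\]
A covariance is any complex skew-symmetric matrix $C$. The moments of the Gaussian
integral $\dd\mu_C$ are the Pfaffians $\Pf(C(X_i,X_j))$. For $z\in\C$ we write
\[
Z(z)=\int\dd\mu_C\,e^{-z\V},\qquad
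\langle F\rangle_z=\frac1{Z(z)}\int\dd\mu_C\,F\,e^{-z\V}.
\]

\subsection{Polchinski's equation}

The effective action is
\begin{equation}\label{eq:G}
\G(z,\Psi)=-\log\int\dd\mu_C(\Theta)\,e^{-z\V(\Theta+\Psi)}
=\sum_{l\ge1}z^l\,\G_l(\Psi).
\end{equation}
Along any differentiable path of covariances from $0$ to $C$, it solves
Polchinski's equation with initial condition $z\V$. The coefficient $\G_l$ is the
sum over binary trees with $l$ leaves of \cite{OS}. By \eqref{eq:G} this sum
depends only on the endpoint $C$, so we need no hypothesis on the path. The main
theorem of \cite{OS} states that if $C$ has Gram constant $\gamma$ and
$|C|\le\omega\gamma^2$, then
\begin{equation}\label{eq:OS}
\|\G_l\|_h\le2\,(4e\,\omega)^{l-1}\|\V\|_{h'}^l,
\qquad h'=h+(\sqrt{2e}+1)\gamma .
\end{equation}

\subsection{Convergence without decay}

\begin{definition}
The covariance $C$ has \emph{Gram constant} $\gamma$ if
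$C(X,Y)=\langle f_X,g_Y\rangle$ for vectors of norm at most $\gamma$ in a Hilbert
space. It has \emph{Gram--Bessel constants} $(\gamma,\alpha)$ if these vectors can
be chosen so that, in addition, for all $w$,
\[
\int\dd X\,|\langle w,f_X\rangle|^2\le\alpha\|w\|^2,\qquad
\int\dd X\,|\langle w,g_X\rangle|^2\le\alpha\|w\|^2 .
\]
\end{definition}

The next lemma, proved in Appendix~\ref{app:bessel}, shows that this is an $L^2$
condition.

\begin{lemma}\label{lem:bessel}
Let $C$ have Gram constant $\gamma$, and suppose that
\begin{equation}\label{eq:L2}
\|C\|_{L^2\to L^2}\le\alpha,\qquad
\sup_X\int\dd Y\,|C(X,Y)|^2\le\alpha\gamma^2 .
\end{equation}
Then $C$ has Gram--Bessel constants $(\sqrt3\,\gamma,3\alpha)$. Conversely,
\eqref{eq:L2} holds if $C$ has Gram--Bessel constants $(\gamma,\alpha)$. It also
holds if $C$ has Gram constant $\gamma$ and $|C|\le\alpha$.
\end{lemma}

\begin{theorem}\label{thm:main}
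Let $C$ have Gram--Bessel constants $(\gamma,\alpha)$, and put
$\kappa(y)=\alpha\sum_m m|v_m|\,y^{m-2}$. Suppose that for some $y>\gamma$
\begin{equation}\label{eq:cond}
4\,|z|\,\kappa(y)<\frac{y^2-\gamma^2}{y^2+\gamma^2}.
\end{equation}
Then $Z(z)\ne0$, and for all $m$ and $X_1,\dots,X_m$,
\[
|\langle\psi_{X_1}\cdots\psi_{X_m}\rangle_z|\le y^m,\qquad
|\log Z(z)|\le|z|\,\vol\,\|\V\|_y .
\]
\end{theorem}

Under the hypotheses of \eqref{eq:OS}, the disc \eqref{eq:cond} contains the disc
of convergence given by \eqref{eq:OS}. Indeed, by Lemma~\ref{lem:bessel} with
$y^2=6\gamma^2$, our condition becomes
$12|z|\omega\sum_r r|v_{2r}|(6\gamma^2)^r<1$, and
$12\,r\,6^r<4e(\sqrt{2e}+1)^{2r}$ for all $r\ge1$.

No bound on $\|\G_l\|_h$ is possible without decay: if $\V$ is a mass term, the
kernel of $\G_2$ is a multiple of the propagator. We therefore test the kernels
against functions. Fix $\omega=\alpha/\gamma^2$. For
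$\G=\G(0)+\sum_m\int g_m\psi^m$, where $\G(0)$ is the constant term, let
\[
[g_m]=\sup\Big|\int\dd^m\underline X\,g_m(\underline X)\,
\phi_1(X_1)\cdots\phi_m(X_m)\Big|,\qquad
\wn{\G}_h=\frac1\omega\sum_{m\ge2}[g_m]\,h^m .
\]
The supremum is over all $\phi_i$ with $|\phi_i|\le1$ and
$\int|\phi_i|^2\le\omega$. The Schur test in the first two variables gives
$\wn{\G}_h\le\|\G\|_h$.

\begin{theorem}\label{thm:action}
Let $C$ have Gram--Bessel constants $(\gamma,\omega\gamma^2)$. Let $h>0$ and
$h'=2\sqrt{\gamma^2+2h^2}$. Then for all $l\ge1$
\[
\wn{\G_l}_h\le8\,(6\omega)^{l-1}\|\V\|_{h'}^l .
\]
In particular, if $6\omega\|\V\|_{h'}<1$, then $\sum_l\G_l$ converges, and
$\wn{\sum_l\G_l}_h\le8\|\V\|_{h'}/(1-6\omega\|\V\|_{h'})$.
\end{theorem}

\subsection{The optimal radius}

Call a model \emph{charge-conserving} if $\X=\X_+\sqcup\X_-$, the covariance
vanishes on $\X_+\times\X_+$ and on $\X_-\times\X_-$, and each monomial of $\V$
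contains equally many fields of the two types.

\begin{theorem}\label{thm:optimal}
Fix $\gamma,\alpha>0$ and numbers $a_2,a_4,\ldots\ge0$, finitely many and not all
zero. Consider models with $|v_m|\le a_m$ for all $m$, and put
\[
\varrho_*=\sup_{y>\gamma}\frac{1-\gamma^2/y^2}{\alpha\sum_m m\,a_m\,y^{m-2}} .
\]
\begin{enumerate}[label=(\roman*)]
\item If $C$ has Gram--Bessel constants $(\gamma,\alpha)$, then $Z(z)\ne0$ for
$|z|<\varrho_*/8$.
\item If the model is charge-conserving, $C$ has Gram constant $\gamma$ and
$|C|\le\alpha$, then $Z(z)\ne0$ for $|z|<\varrho_*$.
\item For each $\varrho>\varrho_*$ there is a model that satisfies the hypotheses
of both (i) and (ii), and for which $Z$ has a zero in $(0,\varrho]$.
\end{enumerate}
\end{theorem}

Part (i) is immediate from Theorem~\ref{thm:main}. The other parts are proved in
Appendix~\ref{app:optimal}. For a quartic interaction,
$\varrho_*=(16\,\alpha\gamma^2a_4)^{-1}$. In place of $16$, condition
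\eqref{eq:cond} gives a constant below $94$, and \eqref{eq:OS} gives about $1340$
with the decay constant in the role of $\alpha$. For hard-core polymer gases,
$\varrho_*$ is the Gruber--Kunz bound \cite{GrK}.

\subsection{Time-ordered covariances}

Thermal covariances have no Gram constant that is uniform in the time
discretization \cite{PS}, so we state a separate result for them. Let
$\Gamma_1,\dots,\Gamma_{2N}$ be self-adjoint matrices with
$\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$, and let $\Gamma_B$ be the ordered product over
$a\in B$. Put
\[
H_0=\frac14\sum_{a,b}\mathcal E_{ab}\Gamma_a\Gamma_b,\qquad
V=\sum_B\lambda_B\Gamma_B .
\]
Here $\mathcal E$ is Hermitian and antisymmetric, $B$ runs over the nonempty
subsets of even size, and $\lambda_B\in\C$.

\begin{theorem}\label{thm:gibbs}
For every $\mathcal E$ and $\beta>0$, if
\begin{equation}\label{eq:gibbs}
\beta\,\max_a\sum_{B\ni a}|\lambda_B|\,128^{|B|}\le\frac1{100},
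\end{equation}
then $Z=\tr e^{-\beta(H_0+V)}\ne0$. Moreover
$|\log(Z/\tr e^{-\beta H_0})|\le N$, and
$|\tr(\Gamma_Ae^{-\beta(H_0+V)})|\le12^{|A|}|Z|$ for every set $A$ of even size.
\end{theorem}

There is no condition on the size, range or regularity of the hopping and pairing
terms. For example, perturbation theory for the Hubbard model converges for
$|U|\le c/\beta$ with an absolute constant $c$, on every graph and at every
chemical potential. We have not optimized the numbers, but the power of $\beta$
is sharp: for $H_0=0$ and $V=\lambda\Gamma_1\Gamma_2\Gamma_3\Gamma_4$, $Z$ is
proportional to $\cosh\beta\lambda$.

\section{Gaussian integrals without zeros}

\subsection{Short review}

Let $n$ be even and let $\xi_1,\dots,\xi_n$ be Grassmann generators. For
$w\in\C^n$ put $\xi(w)=\sum_jw_j\xi_j$ and
$\partial(w)=\sum_jw_j\,\partial/\partial\xi_j$. For a skew-symmetric matrix
$\Omega$, let $\E_\Omega$ be the Gaussian integral with
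$\E_\Omega[\xi(w)\xi(w')]=w^\tp\Omega w'$. For any matrix $T$ we put
$\Omega_T=T^\tp\Omega T$. Replacing $\Omega$ by $\Omega_T$ has the same effect as
substituting $\xi(Tw)$ for $\xi(w)$ in the integrand. We write $J$ for a direct
sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

If $Q=\Omega^{-1}$ exists, then
\begin{equation}\label{eq:gauss}
\int\dd\xi\,e^{-\frac12\xi^\tp Q\xi}F=\pm\Pf Q\;\E_\Omega[F],\qquad
\E_\Omega[\partial(w)F]=\E_\Omega[\xi(Q^\tp w)F].
\end{equation}
The second formula is integration by parts.

Let $\B_R$ be the set of skew-symmetric matrices of operator norm at most $R$, and
let $\partial_0\B_R$ consist of those for which $\Omega/R$ is unitary. Each
$\Omega\in\B_R$ has the form
$U^\tp\bigoplus_j\sigma_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)U$
with $U$ unitary and $|\sigma_j|\le R$ \cite{You}. By the maximum principle in the
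variables $\sigma_j$, a function holomorphic near $\B_R$ attains its maximal
modulus on $\partial_0\B_R$.

\begin{definition}
Let $F$ be an even Grassmann polynomial and let $0<R\le u$. We call $F$
\emph{$R$-stable} if $\E_\Omega[F]\ne0$ for $\|\Omega\|<R$. We call $F$
\emph{$(R,u)$-regular} if, for all $\Omega\in\B_R$, we have $\E_\Omega[F]\ne0$ and
the two-point function
\[
S_\Omega(w,w')=\frac{\E_\Omega[\xi(w)\xi(w')F]}{\E_\Omega[F]}
\]
satisfies $|S_\Omega(w,w')|\le u\|w\|\|w'\|$.
\end{definition}

For a matrix $A\ge0$ we use the contraction
\[
T(A)=(1-A)(1+A)^{-1}.
\]

\subsection{Inserting and removing fields}

The first lemma plays the part of Gram's inequality, in the presence of an
interaction.

\begin{lemma}\label{lem:insert}
Let $F$ be $R$-stable, $\Omega\in\B_R$ and $s>0$. For $x_1,\dots,x_{2r}\in\C^n$
put $A=\sum_ix_ix_i^*$ and $T=T(sA)$. Then
\[
\big|\E_\Omega[\xi(x_1)\cdots\xi(x_{2r})F]\big|
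\le\Big(\frac R{4s}\Big)^r\det(1+sA)\,\big|\E_{\Omega_T}[F]\big| .
\]
\end{lemma}

\begin{proof}
We may assume that the $x_i$ are linearly independent. After a unitary change of
generators, $A=\operatorname{diag}(a_1,\dots,a_{2r},0,\dots,0)$, and
$\xi(x_1)\cdots\xi(x_{2r})=c\,\xi_1\cdots\xi_{2r}$ with $|c|=\prod_k\sqrt{a_k}$. By
continuity we may also assume that $\|\Omega\|<R$ and that $\Omega$ and $T$ are
invertible. Put $Q=\Omega^{-1}$, $L=(T^{-2}-1)^{1/2}$ and
\[
Q_\zeta=T^{-1}QT^{-1}+\zeta R^{-1}LJL,\qquad|\zeta|\le1 .
\]
We claim that $\|Q_\zeta x\|>\|x\|/R$ for $x\ne0$. Take
$x'=T\,\overline{QT^{-1}x}$. Then
\[
x'^\tp T^{-1}QT^{-1}x=\|QT^{-1}x\|^2>R^{-1}\|T^{-1}x'\|\,\|T^{-1}x\| .
\]
Since $\|T^{-1}x\|^2=\|x\|^2+\|Lx\|^2$, and likewise for $x'$, the Cauchy--Schwarz
inequality gives
\[
R\,|x'^\tp Q_\zeta x|>\|T^{-1}x'\|\,\|T^{-1}x\|-\|Lx'\|\,\|Lx\|\ge\|x'\|\,\|x\| .
\]
This proves the claim.

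Thus $\|Q_\zeta^{-1}\|<R$. By stability and \eqref{eq:gauss},
$p(\zeta)=\int\dd\xi\,e^{-\frac12\xi^\tp Q_\zeta\xi}F$ has no zero in
$|\zeta|\le1$. It is a polynomial of degree at most $r$, so its coefficient $p_r$
of $\zeta^r$ satisfies $|p_r|\le|p(0)|$. The quadratic forms of $Q$ and
$T^{-1}QT^{-1}$ differ by terms that contain one of $\xi_1,\dots,\xi_{2r}$.
Therefore
\[
|p_r|=R^{-r}\prod_{k\le2r}L_{kk}\;|\Pf Q|\,
\big|\E_\Omega[\xi_1\cdots\xi_{2r}F]\big|,\qquad
|p(0)|=\frac{|\Pf Q|}{|\det T|}\,\big|\E_{\Omega_T}[F]\big| .
\]
The lemma follows, because $L_{kk}|T_{kk}|=2\sqrt{sa_k}/(1+sa_k)$.
\end{proof}

The second lemma compares the covariances $\Omega_T$ and $\Omega$.

\begin{lemma}\label{lem:remove}
Let $F$ be $(R,u)$-regular, $\Omega\in\B_R$, $A\ge0$ and $T=T(A)$. Then
\[
\det(1+A)\,\big|\E_{\Omega_T}[F]\big|
\le\det\big(1+(2u/R-1)A\big)\,\big|\E_\Omega[F]\big| .
\]
\end{lemma}

\begin{proof}
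The matrix $T$ is a product of commuting contractions, one for each eigenvector of
$A$. So it suffices to treat $A=b\,ww^*$, where $b\ge0$ and $w$ is the first basis
vector. Let $F_0=\partial(w)(\xi_1F)$ be the part of $F$ that does not contain
$\xi_1$. On $\partial_0\B_R$, \eqref{eq:gauss} gives
\begin{equation}\label{eq:delete}
\big|\E_\Omega[F_0]/\E_\Omega[F]\big|\le u/R,
\end{equation}
since the quotient is $S_\Omega(Q^\tp w,w)$. By the maximum principle,
\eqref{eq:delete} holds on all of $\B_R$.

Let $T_\theta=\operatorname{diag}(\theta,1,\dots,1)$. The integral of $F$ with
covariance $\Omega_{T_\theta}$ is affine in $\theta$ and has no zero in
$|\theta|\le1$. Hence it equals $\E_\Omega[F_0](1+c\theta)$ with $|c|<1$. The
integral of $F_0$ does not depend on $\theta$. So \eqref{eq:delete}, applied to
$\Omega_{T_\theta}$, gives $|1+c\theta|\ge R/u$ for $|\theta|\le1$. That is,
$|c|\le1-R/u$. For $\theta=(1-b)/(1+b)$ we conclude that
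\[
(1+b)\Big|\frac{1+c\theta}{1+c}\Big|=\Big|1+b\,\frac{1-c}{1+c}\Big|
\le1+b\,(2u/R-1). \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:insert}
Let $F$ be $(R,u)$-regular, let $\tilde F$ be $R$-stable, and let $\Omega\in\B_R$.
Suppose that $\|x_i\|\le\gamma$ for $i\le2r$ and that $y^2\ge\gamma^2(2u-R)$. Put
$T=T(Ry^{-2}\sum_ix_ix_i^*)$. Then
\begin{equation}\label{eq:insert}
\bigg|\frac{\E_\Omega[\xi(x_1)\cdots\xi(x_{2r})\tilde F]}{\E_\Omega[F]}\bigg|
\le y^{2r}\,\bigg|\frac{\E_{\Omega_T}[\tilde F]}{\E_{\Omega_T}[F]}\bigg| .
\end{equation}
In particular, for $\tilde F=F$ the left side is at most $y^{2r}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:insert} to $\tilde F$ with $s=R/y^2$, and
Lemma~\ref{lem:remove} to $F$ and $sA$. Since $s(2u/R-1)\le\gamma^{-2}$, this gives
\eqref{eq:insert} with the constant $(y^2/4)^r\det(1+A/\gamma^2)$. The matrix
$A/\gamma^2$ has rank and trace at most $2r$, so the determinant is at most
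$2^{2r}$ by the arithmetic-geometric mean inequality.
\end{proof}

\subsection{Touching the barrier}

Let $F$ be $(R,u)$-regular. A \emph{contact} is a triple $(\Omega,w,w')$ with
$\Omega\in\partial_0\B_R$, unit vectors $w,w'$, and $S_\Omega(w,w')=u$. Given a
contact, we put
\[
\chi=\xi(w)\xi(w')/u,\qquad f(T)=S_{\Omega_T}(w,w')/u,
\]
and define the matrix $P$ by $f(1+X)=1+\tr(PX)+O(\|X\|^2)$.

The following lemma is the central estimate. At a contact, the response of the
two-point function to a vertex of any degree is bounded by its first derivative
with respect to the covariance.

\begin{lemma}\label{lem:contact}
At a contact, $P\ge0$ and $\tr P\ge\frac12$. For every $A\ge0$,
\begin{equation}\label{eq:julia}
|1-f(T(A))|\le2\tr(PA).
\end{equation}
If $\|x_i\|\le\gamma$ and $y^2\ge\gamma^2(2u-R)$, then
\begin{equation}\label{eq:contact}
\bigg|\frac{\E_\Omega[\xi(x_1)\cdots\xi(x_{2r})(1-\chi)F]}{\E_\Omega[F]}\bigg|
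\le2R\,y^{2r-2}\sum_{i=1}^{2r}x_i^*Px_i .
\end{equation}
\end{lemma}

\begin{proof}
We have $|f(T)|\le1$ for all contractions $T$, and $f(1)=1$. If $X+X^*\le0$, then
$e^{\varepsilon X}$ is a contraction for $\varepsilon>0$, so
$\operatorname{Re}\tr(PX)\le0$. Anti-Hermitian $X$ show that $P=P^*$, and negative
$X$ show that $P\ge0$.

For $\operatorname{Re}\zeta\ge0$ let
$\varphi(\zeta)=1-f\big((1-\zeta A)(1+\zeta A)^{-1}\big)$. This function is
holomorphic, has nonnegative real part, and satisfies
$\varphi(\zeta)=2\zeta\tr(PA)+O(\zeta^2)$. For $0<\varepsilon<1$, the Schwarz lemma
in the half-plane gives
\[
|\varphi(1)|\le|\operatorname{Im}\varphi(\varepsilon)|
+\varepsilon^{-1}\operatorname{Re}\varphi(\varepsilon).
\]
Letting $\varepsilon\to0$ proves \eqref{eq:julia}. For $A=1$ we have $T(A)=0$ and
$f(0)=0$, so $\tr P\ge\frac12$.

The function $\Omega'\mapsto S_{\Omega'}(w,w')$ vanishes at $0$ and is bounded by
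$u$ on $\B_R$. Its modulus is therefore less than $u$ in the interior, and so
$\tilde F=(1-\chi)F$ is $R$-stable. For this $\tilde F$, the quotient on the right
of \eqref{eq:insert} is $1-f(T)$. Now \eqref{eq:julia} gives \eqref{eq:contact}.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $F_t$, $t\in[0,1]$, be a continuous, piecewise smooth path of even polynomials
with $F_0=1$. Write $\dot F_t$ for its left derivative. Let $R(t)>0$ be smooth and
decreasing, with $R(0)<u$. Suppose that there is a constant $c$ such that the
following hold whenever $t>0$ and $F_t$ is $(R(t),u)$-regular.
\begin{enumerate}[label=(\alph*)]
\item For all $\Omega\in\B_{R(t)}$, $|\E_\Omega[\dot F_t]|\le c\,|\E_\Omega[F_t]|$.
\item At every contact of $F_t$,
\[
\bigg|\frac{\E_\Omega[(1-\chi)\dot F_t]}{\E_\Omega[F_t]}\bigg|
<-\frac{\dot R(t)}{2R(t)}\,\tr P .
\]
\end{enumerate}
Then $F_t$ is $(R(t),u)$-regular for all $t\in[0,1]$.
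\end{lemma}

\begin{proof}
Call $t$ good if $F_t$ is $(R(t),u')$-regular for some $u'<u$. This is an open
condition by compactness. It holds at $t=0$, where $S_\Omega(w,w')=w^\tp\Omega w'$.
Suppose that there is a first time $t_*$ that is not good. By (a),
$|\E_\Omega[F_{t_*}]|\ge e^{-c}$ on $\B_{R(t_*)}$. By continuity, $F_{t_*}$ is then
$(R(t_*),u)$-regular, and the bound $u$ is attained. By the maximum principle and
a change of the phase of $w$, there is a contact $(\Omega,w,w')$.

Let $g(t)$ be $u^{-1}$ times the two-point function of $F_t$ at $(w,w')$, with the
covariance $\Omega\,R(t)/R(t_*)$. Then $|g(t)|<1$ for $t<t_*$ and $g(t_*)=1$, so
$\operatorname{Re}\dot g(t_*)\ge0$. Multiplying $\Omega$ by $\rho$ corresponds to
$T=\sqrt\rho$. Hence, at $t=t_*$,
\[
\dot g=-\frac{\E_\Omega[(1-\chi)\dot F_t]}{\E_\Omega[F_t]}
+\frac{\dot R}{2R}\,\tr P .
\]
By (b) this has negative real part, a contradiction.
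\end{proof}

\section{Proof of convergence}

\subsection{Proof of Theorem~\ref{thm:main}}

We may take $f_X,g_X\in\C^k$. Put $e_X=(\bar f_X\oplus g_X)/\sqrt2\in\C^{2k}$ and
$\Omega_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, in $k\times k$
blocks. By the skew-symmetry of $C$, we have $C(X,Y)=e_X^\tp\Omega_0e_Y$. Also
\begin{equation}\label{eq:e}
\|e_X\|\le\gamma,\qquad\int\dd X\,e_Xe_X^*\le\alpha .
\end{equation}
Under the substitution $\psi_X=\xi(e_X)$, the integral $\int\dd\mu_C$ becomes
$\E_{\Omega_0}$, and $\Omega_0\in\B_1$.

\begin{proposition}\label{prop:regular}
Let $n$ be even, let $e_X\in\C^n$ satisfy \eqref{eq:e}, and substitute
$\psi_X=\xi(e_X)$. If \eqref{eq:cond} holds, then $e^{-z\V}$ is $(1,u)$-regular,
where $u=(y^2+\gamma^2)/(2\gamma^2)$.
\end{proposition}

\begin{proof}
The right side of \eqref{eq:cond} is $1-1/u$. Choose $\delta$ with
$4|z|\kappa(y)<\delta<1-1/u$, and put
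\[
F_t=e^{-tz\V},\qquad R(t)=\frac1{1-\delta(1-t)} .
\]
Then $1=R(1)\le R(t)<u$, so $y^2\ge\gamma^2(2u-R(t))$. Also
$-\dot R/(2R)=\delta R/2$. We check the hypotheses of Lemma~\ref{lem:barrier}, using
$\dot F_t=-z\V F_t$.

By Corollary~\ref{cor:insert}, (a) holds with $c=|z|\vol\|\V\|_y$. At a contact we
apply \eqref{eq:contact} to each monomial of $\V$. For each $i\le m$,
\[
\int\dd^m\underline X\,|v_m(\underline X)|\,e_{X_i}^*Pe_{X_i}
\le|v_m|\int\dd X\,e_X^*Pe_X\le\alpha\,|v_m|\tr P .
\]
This is the only place where $\alpha$ is used. The left side of (b) is therefore
at most $2R|z|\kappa(y)\tr P$. Since $\tr P>0$, this is less than
$\frac12\delta R\tr P$.
\end{proof}

The proposition gives $Z(z)\ne0$, and Corollary~\ref{cor:insert} gives the bound on
the even correlation functions. The odd ones vanish. Integrating
$\partial_z\log Z=-\langle\V\rangle_z$ along a radius gives the bound on $\log Z$.
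This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:action}}

Let $6\omega|z|\,\|\V\|_{h'}<1$. Fix an even $m\ge2$ and test functions
$\phi_1,\dots,\phi_m$ as in the definition of $[\,\cdot\,]$. We make the external
field part of the integration, by putting
\[
e_X'=e_X\oplus h\sqrt{2/m}\;\big(\phi_1(X),\dots,\phi_m(X)\big)\in\C^{2k+m}.
\]
Let $\gamma_1^2=\gamma^2+2h^2$. Then $\|e'_X\|\le\gamma_1$. For
$(w,c)\in\C^{2k}\oplus\C^m$, the $L^2$ norm of $X\mapsto\langle(w,c),e'_X\rangle$ is
at most $\sqrt\omega\,(\gamma\|w\|+\sqrt2\,h\|c\|)$. So \eqref{eq:e} holds with the
constants $(\gamma_1,\omega\gamma_1^2)$. For these constants and $y^2=2\gamma_1^2$,
condition \eqref{eq:cond} reads
\[
12\,|z|\,\omega\sum_r r2^{-r}|v_{2r}|\,(h')^{2r}<1 .
\]
It is satisfied, because $r2^{-r}\le\frac12$.

By Proposition~\ref{prop:regular}, the polynomial
$p(\zeta)=\E_{\Omega_0\oplus\zeta J}[e^{-z\V}]$, formed with the vectors $e'_X$, has
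no zero in $|\zeta|\le1$. Its degree is at most $m/2$, and $p(0)=Z(z)$. Write
\[
\frac1{Z(z)}\int\dd\mu_C(\Theta)\,e^{-z\V(\Theta+\Psi)}=1+K(\Psi),\qquad
K=\sum_{j\ge2}\int k_j\psi^j .
\]
The coefficient of $\zeta^{m/2}$ in $p(\zeta)/p(0)$ is
$m!\,(2h^2/m)^{m/2}\int k_m\prod_i\phi_i$, and its modulus is at most $1$. Hence
\[
\omega\wn{K}_h\le\sum_{r\ge1}\frac{r^r}{(2r)!}<0.72 .
\]
The kernel of a product is the antisymmetrized tensor product of the kernels, so
$\omega\wn{\cdot}_h$ is submultiplicative on polynomials without constant term. Up
to a constant, $\G(z)=-\log(1+K)$. Therefore
$\omega\wn{\G(z)}_h\le-\log0.28<\frac43$.

The function $\G(z)$ is holomorphic in the disc $6\omega|z|\,\|\V\|_{h'}<1$.
Cauchy's estimate gives $\wn{\G_l}_h\le\frac4{3\omega}(6\omega\|\V\|_{h'})^l$, as
claimed. \qed

\subsection{Proof of Theorem~\ref{thm:gibbs}}

\emph{Step 1: a Fock space representation.} We use the idea of \cite{PS} that
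time-ordered determinants are expectations of products of creation and
annihilation operators. Let $\Gamma_a(\tau)=e^{\tau H_0}\Gamma_ae^{-\tau H_0}$. The
free Gibbs state obeys Wick's rule, with
\[
\langle\Gamma_a(\tau)\Gamma_b(\tau')\rangle_0
=2\Big[\frac{e^{-(\tau-\tau')\mathcal E}}{1+e^{-\beta\mathcal E}}\Big]_{ab}.
\]
Fix an integer $M$ and put $\tau_k=k\beta/M$ for $1\le k\le M$. For each real $E$
there are vectors $p_k(E),p'_k(E)\in\mathbb R^M$ of norm at most $1$ such that
\[
\frac{e^{-(\tau_k-\tau_j)E}}{1+e^{-\beta E}}=p_k(E)^\tp p'_j(E)\qquad(k\ge j).
\]
For $E\ge0$ this holds because the matrix $(e^{-|\tau_k-\tau_j|E})$ is positive
semidefinite with unit diagonal. For $E<0$ the left side is
$e^{-(\beta-\tau_k)|E|}e^{-\tau_j|E|}/(1+e^{-\beta|E|})$, which is a product.

Diagonalize $\mathcal E=\sum_iE_i\varphi_i\varphi_i^*$, and define vectors in
$\C^{2NM}$ by
\[
b_a(k)=\bigoplus_i\varphi_i(a)\,p_k(E_i),\qquad
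x_a(k)=\bigoplus_i\overline{\varphi_i(a)}\,p'_k(E_i).
\]
For each $k$ we have $\sum_ab_a(k)b_a(k)^*\le1$ and $\sum_ax_a(k)x_a(k)^*\le1$. Let
$\Phi_a(k)=\xi(x_a(k))+\partial(b_a(k))$. The vacuum expectation
$\E_0[\,\cdot\;1]$ also obeys Wick's rule. For $k\ge j$, the operators
$\sqrt2\,\Phi_a(k)$ and $\sqrt2\,\Phi_b(j)$ have the same two-point function as
$\Gamma_a(\tau_k)$ and $\Gamma_b(\tau_j)$. Define $F_t$ by $F_0=1$ and
\[
\dot F_t=-\beta\sum_B\lambda_B\,2^{|B|/2}\,\Phi_B(k)F_t,\qquad
\frac{k-1}M<t\le\frac kM,
\]
where $\Phi_B$ is the ordered product. Expanding the exponentials gives
\begin{equation}\label{eq:trotter}
\frac{\tr\big[\Gamma_A\,(e^{-\beta V/M}e^{-\beta H_0/M})^M\big]}{\tr e^{-\beta H_0}}
=2^{|A|/2}\,\E_0[\Phi_A(M)F_1]
\end{equation}
for every set $A$ of even size, including $A=\emptyset$.

We apply Lemma~\ref{lem:barrier} with $u=3$ and $R(t)=2-t$. Then
$-\dot R/(2R)\ge\frac14$. Fix a time at which $F=F_t$ is $(R,3)$-regular, and omit
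$t$ and $k$ from the notation.

\emph{Step 2: hypothesis (a).} Let $\Omega\in\partial_0\B_R$ and $Q=\Omega^{-1}$, so
that $\|Q\|\le1$. Write
\[
\Phi_a=\xi(\hat x_a)+D_a,\qquad \hat x_a=x_a+Q^\tp b_a,\qquad
D_a=\partial(b_a)-\xi(Q^\tp b_a).
\]
Then $\sum_a\hat x_a\hat x_a^*\le4$ and $\{D_a,\xi(x)\}=b_a^\tp x$. By
\eqref{eq:gauss}, $\E_\Omega[D_aG]=0$ for every $G$. Moving the $D_a$ to the left
gives
\begin{equation}\label{eq:wick}
\E_\Omega[\Phi_BF]=\sum_{I\subset B}\pm\,d_{B\setminus I}\,\E_\Omega[\xi_IF],
\qquad\xi_I=\prod_{a\in I}\xi(\hat x_a).
\end{equation}
Here $d_{I'}$ is the Pfaffian of $(\hat x_a^\tp b_{a'})_{a<a'}$ over $a,a'\in I'$. It
is the vacuum expectation of $\prod_{a\in I'}(\partial(\hat x_a)+\xi(b_a))$, and each
factor has norm at most $3$ on Fock space. Thus $|d_{I'}|\le3^{|I'|}$.

We use Corollary~\ref{cor:insert} and Lemma~\ref{lem:contact} with $\gamma=2$ and
$y=5$. From \eqref{eq:wick} we get
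\begin{equation}\label{eq:eight}
\big|\E_\Omega[\Phi_BF]/\E_\Omega[F]\big|\le8^{|B|}.
\end{equation}
By the maximum principle this holds on all of $\B_R$. So (a) holds, and by
\eqref{eq:gibbs} we may take $c=N$.

\emph{Step 3: hypothesis (b).} Let $(\Omega,w,w')$ be a contact. Put
\[
q_a=\hat x_a^*P\hat x_a+|w^*\hat x_a|^2+|w'^*\hat x_a|^2+|b_a^\tp w|^2+|b_a^\tp w'|^2,
\qquad q_B=\sum_{a\in B}q_a .
\]
Then $\sum_aq_a\le4\tr P+10\le24\tr P$.

Let $|B|=m$, and expand $\E_\Omega[(1-\chi)\Phi_BF]$ as in \eqref{eq:wick}. The $D_a$
can now also be contracted with the two fields in $\chi$. We get at most
$2^m(m+1)^2$ terms. Each is a number of modulus at most $3^m$ times one of
\begin{enumerate}[label=(\roman*)]
\item $\E_\Omega[\xi_I(1-\chi)F]$;
\item $u^{-1}(b_a^\tp w)(b_{a'}^\tp w')\,\E_\Omega[\xi_IF]$;
\item $u^{-1}(b_a^\tp w)\,\E_\Omega[\xi_I\xi(w')F]$ with $|I|$ odd, or the same
expression with $w$ and $w'$ exchanged.
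\end{enumerate}
Here $I\subset B$ and $a,a'\in B$. We claim that each of these has modulus at most
$5^mq_B|\E_\Omega[F]|$. For (i) this follows from \eqref{eq:contact}; the term with
$I=\emptyset$ vanishes. For (ii) it follows from Corollary~\ref{cor:insert}.

For (iii), it suffices to treat the first form, because $(\Omega,w',-w)$ is a
contact with the same $\chi$ and $P$. Choose $i\in I$, and put
$I'=I\setminus\{i\}$, $x=\hat x_i$ and $\varepsilon=|b_a^\tp w|$. Let
$\mu=\max_{|\zeta|=\varepsilon}\|w+\zeta x\|$. Then
\[
1\le\mu\le1+\varepsilon|w^*x|+2\varepsilon^2\le1+3q_B .
\]
As in Lemma~\ref{lem:contact}, for $|\zeta|=\varepsilon$ the polynomial
\[
\tilde F_\zeta=\big(\mu-u^{-1}\xi(w+\zeta x)\xi(w')\big)F
\]
is $R$-stable. Let $T$ be the matrix of Corollary~\ref{cor:insert} for the vectors
$\hat x_j$, $j\in I'$, and put $\sigma=S_{\Omega_T}(x,w')/u$. Regularity gives
$|f(T)+\zeta\sigma|\le\mu$ whenever $|\zeta|=\varepsilon$. Hence
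$\varepsilon|\sigma|\le\mu-|f(T)|\le|\mu-f(T)|$. Together with \eqref{eq:julia},
this gives
\[
\bigg|\frac{\E_{\Omega_T}[\tilde F_\zeta]}{\E_{\Omega_T}[F]}\bigg|
=|\mu-f(T)-\zeta\sigma|\le2\,|\mu-f(T)|\le2\Big(3+\frac4{25}\Big)q_B\le7q_B .
\]
Now apply \eqref{eq:insert} to $\tilde F_{\varepsilon}$ and
$\tilde F_{-\varepsilon}$, whose difference is
$-2\varepsilon u^{-1}\xi(x)\xi(w')F$. This bounds (iii) by
$7\cdot5^{|I'|}q_B|\E_\Omega[F]|$. Since $|I'|\le m-2$, the claim follows.

For $m\ge2$ we have $(m+1)^2\le3^m$, and so
$2^{m/2}\,2^m(m+1)^2\,3^m5^m\le128^m$. By \eqref{eq:gibbs},
\[
\bigg|\frac{\E_\Omega[(1-\chi)\dot F]}{\E_\Omega[F]}\bigg|
\le\beta\sum_B|\lambda_B|\,128^{|B|}q_B\le\frac{24}{100}\tr P<\frac14\tr P .
\]
This is (b).

\emph{Step 4: the limit.} By Lemma~\ref{lem:barrier}, $F_t$ is regular for all $t$.
Step~2 then gives $|\log\E_0[F_1]|\le N$, and \eqref{eq:eight} holds for $F_1$ at
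$\Omega=0$. These bounds are uniform in $M$. Let $M\to\infty$ in
\eqref{eq:trotter}, using the Lie product formula and $8\sqrt2<12$. \qed

\section{Discussion and Outlook}

The gain over the decay constant is easiest to see in a translation-invariant
charge-conserving model with propagator $\hat c(p)$. Splitting $\hat c$ into two
square roots and using Plancherel's theorem gives the Gram--Bessel constants
\[
\gamma^2=\int\dd p\,|\hat c(p)|,\qquad\alpha=\sup_p|\hat c(p)| .
\]
Consider the slice of $(ip_0-e(\mathbf p))^{-1}$ on which the denominator has size
$\Lambda$, and suppose that this slice has volume $O(\Lambda^2)$. Then
$\alpha\gamma^2=O(1)$. So for a quartic interaction, Theorem~\ref{thm:main} gives a
radius of convergence that is independent of $\Lambda$, in every dimension. For a
spherical Fermi surface such a radius was obtained in \cite{MR}, with estimates in
the stronger $L^1$ norm. Our argument needs neither curvature nor smoothness of the
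Fermi surface.

Theorem~\ref{thm:action} bounds the sum $\G_l$ of all binary trees with $l$ leaves.
It says nothing about a single tree. Its conclusion is also in a weaker norm than
its hypothesis, so it cannot be iterated directly from one scale to the next. In
particular, we do not treat the renormalization of the Fermi surface.

The natural sharp statement is that the factor $8$ in
Theorem~\ref{thm:optimal}(i) can be replaced by $1$. We have not been able to prove
or disprove this. Part (ii) establishes the radius $\varrho_*$ for charge-conserving
models under the decay hypothesis, and part (iii) shows that no larger radius is
possible in either setting.

\appendix

\section{Proof of Lemma~\ref{lem:bessel}}\label{app:bessel}

Replacing $\alpha$ by $\alpha/\nu$, we may assume that $\nu=1$. Write $C=F^*G$,
where $F$ and $G$ have columns $f_X$ and $g_X$. The Bessel conditions say that
$\|F\|^2\le\alpha$ and $\|G\|^2\le\alpha$, and these imply \eqref{eq:L2}. If instead
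$|C|\le\alpha$, then \eqref{eq:L2} follows from the Schur test and
$|C(X,Y)|\le\gamma^2$.

Now assume \eqref{eq:L2}. Let $\Pi$ and $\Pi'$ be the spectral projections of $F^*F$
and $G^*G$ for the interval $(\alpha,\infty)$. Then
\[
C=(1-\Pi)C(1-\Pi')+\Pi C+C\Pi'-\Pi C\Pi'=\tilde F^*\tilde G,
\]
where
\[
\tilde F=\begin{pmatrix}F(1-\Pi)\\ \sqrt\alpha\,\Pi\\ C^*/\sqrt\alpha\\
\sqrt\alpha\,\Pi\end{pmatrix},\qquad
\tilde G=\begin{pmatrix}G(1-\Pi')\\ C/\sqrt\alpha\\ \sqrt\alpha\,\Pi'\\
-C\Pi'/\sqrt\alpha\end{pmatrix}.
\]
With the minimum defined by the functional calculus,
\[
\tilde F^*\tilde F\le2\min(F^*F,\alpha)+CC^*/\alpha,\qquad
\tilde G^*\tilde G\le2\min(G^*G,\alpha)+C^*C/\alpha .
\]
By \eqref{eq:L2} and skew-symmetry, both right sides have norm at most $3\alpha$
and diagonal entries at most $3\gamma^2$. \qed

\section{Proof of Theorem~\ref{thm:optimal}}\label{app:optimal}

\begin{proof}[Proof of (ii)]
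We use a Kirkwood--Salsburg argument as in \cite{GrK}, applied to the integration
by parts formula as in \cite{FKT}. The point is to integrate by parts only in the
fields of type $+$, and to treat the others as one vector in Fock space.

Take $f_X,g_X\in\C^k$. Let $\eta_i,\bar\eta_i$, $i\le k$, be Gaussian Grassmann
variables whose only nonzero covariances are $\E[\eta_i\bar\eta_i]=1$. Substitute
$\psi_X=\eta(\bar f_X)$ for $X\in\X_+$ and $\psi_Y=\bar\eta(g_Y)$ for $Y\in\X_-$.
Give the polynomials in $\bar\eta$ the Hilbert norm in which the monomials are
orthonormal. Multiplication by $\psi_Y$ and the derivative
$\bar\partial_X=\sum_i\bar f_{X,i}\,\partial/\partial\bar\eta_i$ then have norm at
most $\gamma$.

Let $\varrho<\varrho_*$, and choose $y>\gamma$ with
$\vartheta:=\gamma^2/y^2+\varrho\,\alpha\sum_mm\,a_my^{m-2}<1$. Suppose that
$|z|\le\varrho$ and $Z(z)\ne0$. Let $\mathsf M$ be the maximum of
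\begin{equation}\label{eq:KS}
(\gamma/y^2)^p\,|\langle\psi_{X_1}\cdots\psi_{X_p}\Phi\rangle_z|
\end{equation}
over $0\le p\le k$, over $X_i\in\X_+$, and over polynomials $\Phi(\bar\eta)$ of
norm $1$ that are homogeneous of degree $p$. For $p\ge1$, integration by parts in
$\psi_{X_1}$ gives
\[
\langle\psi_{X_1}\cdots\psi_{X_p}\Phi\rangle_z
=\pm\langle\psi_{X_2}\cdots\psi_{X_p}\,\bar\partial_{X_1}\Phi\rangle_z
-z\int\dd Y\,C(X_1,Y)\,\langle\nabla_Y\V\,\psi_{X_2}\cdots\psi_{X_p}\Phi\rangle_z,
\]
where $\nabla_Y=\nu^{-1}\partial/\partial\psi_Y$.

The first term contributes at most $\mathsf M\gamma^2/y^2$ to \eqref{eq:KS}. The
part of $\nabla_Y\V$ that comes from $v_{2r}$ has a kernel of $L^1$ norm at most
$2r\,a_{2r}$. Its monomials contain $r$ fields of type $+$ and $r-1$ fields of type
$-$. We absorb the latter into $\Phi$. This part then contributes at most
\[
\mathsf M\,|z|\,\alpha\,2r\,a_{2r}\,\gamma^{r-1}(y^2/\gamma)^{r-1}
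=\mathsf M\,|z|\,\alpha\,2r\,a_{2r}\,y^{2r-2}.
\]
Hence \eqref{eq:KS} is at most $\vartheta\mathsf M$ for $p\ge1$. The maximum is
therefore attained at $p=0$, and $\mathsf M=1$.

It follows that $|Z'(z)/Z(z)|=|\langle\V\rangle_z|\le\vol\|\V\|_y$ at every point of
$|z|\le\varrho$ where $Z\ne0$. Since $Z'/Z$ has a pole at each zero of the
polynomial $Z$, there is no zero in this disc.
\end{proof}

\begin{proof}[Proof of (iii)]
We use hard-core gases on trees, which are the usual extremal examples
\cite{HL,She}. Put $\nu=\alpha/\gamma^2$. Attach two generators
$\psi_x,\bar\psi_x$ to each site $x$, and let $C=\gamma^2J$ pair them. Then $C$ has
Gram--Bessel constants $(\gamma,\alpha)$, and $|C|=\alpha$. For a family of sets
$B$ of sites, called edges, let
\[
\V=\sum_B\lambda_B\prod_{x\in B}\gamma^{-2}\psi_x\bar\psi_x .
\]
This model conserves charge, and $Z(z)$ is the sum of $\prod(-z\lambda_B)$ over all
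families of disjoint edges. The condition $|v_{2r}|\le a_{2r}$ holds if, at each
site, the edges of size $r$ have total weight at most
$\Lambda_r=2r\,a_{2r}\,\alpha\gamma^{2r-2}$.

Fix $D$ so large that $\varrho':=\varrho D/(D+1)>\varrho_*$. Let $\mathcal T_0$ be a
single site. Let $\mathcal T_{k+1}$ consist of a root which lies, for each $r$ with
$a_{2r}>0$, in $D$ edges of size $r$ and weight $\Lambda_r/(D+1)$. The other sites
of these edges are the roots of disjoint copies of $\mathcal T_k$. (For $r=1$ the
edges coincide and their weights add.) Each site lies in at most $D+1$ edges of
each size, so $|v_m|\le a_m$.

Let $Z_k$ be the partition function of $\mathcal T_k$, and $Z_k'$ the one with the
root deleted. Suppose that no $Z_k$ vanishes on $[0,\varrho]$. Then all $Z_k$, and
their products $Z'_k$, are positive there. At $z=\varrho$, the ratios
$u_k=Z_k'/Z_k$ satisfy
\[
u_0=1,\qquad\frac1{u_{k+1}}=1-\varrho'\sum_r\Lambda_r\,u_k^{r-1}>0 .
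\]
The sequence $u_k$ is nondecreasing. It is bounded by the last inequality if some
$\Lambda_r$ with $r\ge2$ is positive, and it is constant for $k\ge1$ otherwise. Its
limit $u>1$ satisfies $1-1/u=\varrho'\sum_r\Lambda_ru^{r-1}$. With
$y^2=\gamma^2u$, this gives $\varrho'\le\varrho_*$, a contradiction.
\end{proof}

\end{document}
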